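\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\pH2{{\it p}-H$_2$}

\begin{document}

\title{Commensurate--Incommensurate Transition of a Solid Monolayer on Fullerenes of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loss of registry of a solid monolayer, such as {\it para}-hydrogen, on a fullerene C$_l$ is studied analytically at zero temperature, within the two-dimensional Frank--van der Merwe model. We prove that on every cage the commensurate layer is the ground state throughout an explicit interval of chemical potential. This interval becomes exact for large cages of bounded shape. On such cages the plateau ends with a jump that grows at least as $\sqrt l$, yet is a vanishing fraction of the layer. On large icosahedral C$_{60m^2}$ and C$_{20m^2}$ the jump is exactly $10m$ and $6m$ molecules, carried by one closed domain wall.
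\end{abstract}
\maketitle

\section{Introduction}

A solid film on a closed carbon cage has no free edge, and it must accommodate twelve five-fold sites. Both facts affect the way in which it falls out of registry when it is compressed. In this paper we ask when this happens on a fullerene C$_l$, and how many molecules enter the film when it does.

The starting point is the ground state Quantum Monte Carlo (QMC) study of {\it para}-hydrogen (\pH2) by Turnbull and Boninsegni.\cite{TB} For $l=20$, 36, 60 and 80 they found an equilibrium layer with one molecule per face. Raising the chemical potential produced jumps of 10, 8 and 8 molecules on the first three cages, and none was seen on C$_{80}$. Later work includes simulations of helium on small cages,\cite{Kwon} mass spectrometry of coated fullerene ions,\cite{exp} and path integral studies of hydrogen on cages of up to 240 atoms.\cite{Calvo} These studies treat one cage at a time. We know of no formula for the end of the plateau, or for the size of the jump, on a general fullerene.

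On planar substrates the standard description is the elastic theory of Frank and van der Merwe,\cite{FvdM} in which extra molecules enter as domain walls. Bak {\it et al.}\cite{Bak} showed that on a hexagonal substrate the nature of the transition depends on the sign of the wall crossing energy. If it is negative, a network of walls appears before a straight wall would. Competing wall patterns have mostly been compared numerically.\cite{Shiba,Elder}

In this work that theory is formulated on an arbitrary fullerene. When the elastic constants obey the Cauchy relation, the energy is a topological term plus a sum of three squares. The squares vanish together only for the registered layer and for straight walls, so that the crossing energy is positive. From this we obtain a criterion for commensuration on every cage, the limiting edge of the plateau, and the size of the jump. The energy of a straight wall is classical,\cite{FvdM} and completing squares is Bogomolny's device.\cite{Bog} The new steps are the proof that no two-dimensional pattern does better, and its consequences on a closed cage.

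The results are theorems about the elastic model, which we do not derive from the microscopic Hamiltonian. They do not supersede QMC on the smallest cages, and they say nothing about quantum exchanges.

Section \ref{model} defines the model, and Sec.~\ref{method} develops the tools. The theorems and numerical estimates for \pH2 are in Sec.~\ref{results}, followed by conclusions in Sec.~\ref{concl}.

\section{Model}
\label{model}

The adsorption sites are the $N_C=l/2+2$ faces of the cage. Joining neighboring sites gives a closed surface $S$ made of $l$ triangles, which we take to be equilateral with side $b$. Its area is $|S|=lA/2$, with $A=\sqrt3b^2/2$. It is flat except at the twelve pentagons, which are cone points of angle $5\pi/3$. The separation of the pentagons is measured by $d$, the largest length such that every open disc of radius $d/2$ in $S$ is isometric to a disc in a single such cone.

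In a flat chart the sites form a triangular lattice $\Lambda$. Its shortest reciprocal vectors are $\pm G{\bf n}_k$, where $G=4\pi/(\sqrt3b)$ and the unit vectors satisfy ${\bf n}_1+{\bf n}_2+{\bf n}_3=0$.

A {\it configuration} is a field ${\bf u}({\bf x})$ with square-integrable gradient; molecules sit where ${\bf x}+{\bf u}\in\Lambda$. It transforms as a vector between charts and is defined only up to a constant vector of $\Lambda$. Thus it need not be single-valued around a loop. Around one cone point, however, it always has a single-valued branch, because $1-{\cal R}$ maps $\Lambda$ onto itself when ${\cal R}$ is a rotation by $60^\circ$.

Let $\varepsilon$ be the symmetric part of $\nabla{\bf u}$, and $\varepsilon'$ the traceless part of $\varepsilon$. In linear elasticity the number of molecules and the energy are
\begin{align}
N&=N_C+Q,\qquad Q=\frac1A\int_S{\rm tr}\,\varepsilon,\\
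E&=N_C(e_S-g)+\mu_SQ+F,\label{E}
\end{align}
with
\begin{align}
F=\frac1A\int_S\Big[&\frac K2({\rm tr}\,\varepsilon)^2+K_s|\varepsilon'|^2\nonumber\\
&+\frac g3\sum_{k}\big(1-\cos G{\bf n}_k\!\cdot{\bf u}\big)\Big].\label{F}
\end{align}
Here $e_S$, $\mu_S=e_S+P/\theta_C$ and $P$ are the energy per molecule, chemical potential and pressure of the layer on a smooth substrate, at the commensurate coverage $\theta_C$. The constants $K$ and $K_s$ are its bulk and shear moduli per molecule, and $g>0$ is the energy per molecule gained by registry. Zero-point motion enters through the values of these parameters.

We keep the leading harmonic of the corrugation\cite{Steele} and impose the Cauchy relation $K_s=K/2$, which holds for an unstressed classical triangular lattice with central forces. Other values of $K_s$ are considered in Sec.~\ref{results}. The model leaves out vacancies, interstitials and dislocations, as well as the difference in depth between pentagonal and hexagonal sites.

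At chemical potential $\mu$ one minimizes $F-(\mu-\mu_S)Q$. The commensurate layer is ${\bf u}=0$. By the symmetry ${\bf u}\to-{\bf u}$, its plateau is $|\mu-\mu_S|<p_+$, where
\begin{equation}
p_+=\inf_{Q>0}\frac{{\cal F}(Q)}{Q}\label{pplus}
\end{equation}
and ${\cal F}(Q)$ is the infimum of $F$ at given $Q$. We shall see that $Q$ is discrete. Since $F\ge KQ^2/l$, the infimum in (\ref{pplus}) is attained. The {\it jump} $\Delta N$ denotes any value of $Q$ that attains it.

Two scales will appear throughout:
\begin{equation}
p_c=\frac4\pi\sqrt{gK},\qquad \xi=\frac2G\sqrt{\frac Kg}.
\end{equation}

\section{Analytical Method}
\label{method}

Introduce the phases $\phi_k=G{\bf n}_k\cdot{\bf u}/2$, which are defined modulo $\pi$ and sum to zero. Write $\partial_k={\bf n}_k\cdot\nabla$, and let $t_k={\bf n}_k\times{\bf x}$ be the coordinate transverse to ${\bf n}_k$. The strains $\varepsilon_k={\bf n}_k\cdot\varepsilon{\bf n}_k=(2/G)\partial_k\phi_k$ obey
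\[
\sum_k\varepsilon_k=\tfrac32{\rm tr}\,\varepsilon,\qquad
\sum_k\varepsilon_k^2=\tfrac34\big[({\rm tr}\,\varepsilon)^2+|\varepsilon'|^2\big].
\]
With the Cauchy relation, Eq.~(\ref{F}) therefore becomes
\begin{equation}
F=\frac{2g}{3A}\int_S\sum_k\big[\xi^2(\partial_k\phi_k)^2+\sin^2\phi_k\big].\label{SG}
\end{equation}
Each phase is differentiated only along its own direction.

Call a straight line on $S$ with direction $\pm{\bf n}_k$ a {\it chain}. The chains through sites are altitudes of the triangles, and they cut the other chains into strips of width $b/2$. Passing from one half-triangle of a strip to the next is a permutation of a finite set. Hence every strip closes on itself and, since $S$ is orientable, so does every chain in it.

A sum over $k$ of integrals over $S$ can thus be written as $\int dt\oint ds$, where $t$ labels the chains and $s$ is arclength. Around a chain, its own phase $\phi$ advances by $\pi\nu$, with $\nu$ an integer. Going around a cylinder of parallel chains free of cone points shifts ${\bf u}$ by a fixed lattice vector, so $\nu$ is constant across the cylinder. Using $GA=2\pi b$,
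\begin{equation}
Q=\frac{2W}{3b},\qquad W=\int\nu\,dt .\label{QW}
\end{equation}
In particular, $3Q$ is an integer.

On each chain $\oint|\sin\phi|\,d\phi=2\nu$. Completing the squares in (\ref{SG}) then gives the basic identity
\begin{gather}
F=p_cQ+\frac{2g}{3A}X,\label{id}\\
X=\int_S\sum_kf_k^2,\qquad f_k=\xi\partial_k\phi_k-|\sin\phi_k|.\nonumber
\end{gather}
In the rest of this section and in all proofs we set $\xi=1$. The letters $c$ and $C$ denote positive constants, absolute unless stated otherwise.

Along a chain, $|\sin\phi|$ changes at a rate of at most $|\sin\phi|+|f|$. Gronwall's inequality gives
\begin{equation}
|\sin\phi(s)|\le e^{|s-s'|}\Big(|\sin\phi(s')|+\frac{\|f\|}{\sqrt2}\Big),\label{gron}
\end{equation}
where $\|f\|^2$ is the integral of $f^2$ between $s$ and $s'$. If $\phi$ passes from one odd multiple of $\pi/2$ to another over a length $\lambda$, then $\sin\phi$ vanishes within $\lambda/2$ of one end. In that case
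\begin{equation}
\|f\|^2\ge2e^{-\lambda}.\label{rep}
\end{equation}

All three $f_k$ vanish for a {\it wall} along ${\bf n}_3$,
\begin{equation}
\phi_1=-\phi_2=2\arctan e^{s},\qquad\phi_3=0.\label{wall}
\end{equation}
Here $s=2y/\sqrt3$, and $y$ is the signed distance from the center line in the direction ${\bf n}_1-{\bf n}_2$. A wall carries $b/A$ extra molecules per unit length. Cutting off its tails smoothly at $|s|=D$ produces $X\le Ce^{-2D}$ per unit length.

In some field theories wall junctions also saturate a Bogomolny bound.\cite{GT} Here they do not.

\medskip\noindent{\bf Lemma 1.} {\it If $f_1=f_2=f_3=0$ in a flat disc, then ${\bf u}$ is a constant lattice vector or a wall.}

\smallskip\noindent{\it Proof.} The strain is a Lipschitz function of ${\bf u}$, and second derivatives of ${\bf u}$ are linear combinations of first derivatives of $\varepsilon$. Hence $|\nabla^2{\bf u}|\le C|\nabla{\bf u}|$, where $\nabla^2$ denotes the Hessian. By Sobolev embedding $\nabla{\bf u}$ is locally Lipschitz, and by Gronwall's inequality it vanishes everywhere or nowhere. Also, ${\bf u}$ is smooth wherever no $\sin\phi_k$ vanishes.

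Suppose that there is such a point. Reduce the phases to $(0,\pi)$, so that their sum is $\pi$ or $2\pi$. The substitution $\phi_k\to\pi-\phi_k$, ${\bf x}\to-{\bf x}$ preserves the equations, so we may assume that the $\phi_k$ are the angles of a triangle. Put $s_k=\sin\phi_k$ and $c_k=\cos\phi_k$. By the law of sines, $q_1=(s_2+s_3-s_1)/2$ and its cyclic permutations are positive.

The matrix $\partial_j\phi_k$ has diagonal entries $s_k$, and its rows and columns sum to zero. For some function $\omega$ we therefore have, cyclically,
\[
\partial_1\phi_2=-q_3+\omega,\qquad\partial_2\phi_1=-q_3-\omega .
\]
From $\phi_1=\pi-\phi_2-\phi_3$ we get $\partial_2\partial_3\phi_1=-\partial_3s_2-\partial_2s_3$, and so
\begin{align*}
\partial_2\partial_3s_1={}&-s_1(q_3+\omega)(q_2-\omega)\\
&+c_1c_2(q_1+\omega)+c_1c_3(q_1-\omega).
\end{align*}
The cyclic sum of the left side is $\partial_1\partial_2\partial_3\sum_k\phi_k=0$. On the right side the terms linear in $\omega$ cancel, because $s_1=q_2+q_3$. What remains is
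\[
0=\omega^2\sum_ks_k-\sum_{\rm cyc}s_1q_2q_3+\sum_{\rm cyc}s_1c_2c_3 .
\]
Since $\sin(\phi_1+\phi_2+\phi_3)=0$, the last sum equals
$s_1s_2s_3=\sum_{\rm cyc}s_1q_2q_3+2q_1q_2q_3$. Thus
\begin{equation}
0=\omega^2(s_1+s_2+s_3)+2q_1q_2q_3,
\end{equation}
which is impossible. So at every point some $\sin\phi_k$ vanishes.

Let ${\bf u}$ be nonconstant. If two sines vanished at one point, all three would, and $\nabla{\bf u}$ would be nonzero and antisymmetric there. Then ${\bf u}$ would be locally invertible, and would take values at which no sine vanishes. The three closed sets $\{\sin\phi_k=0\}$ are therefore disjoint, and one of them, say the third, is the whole disc. The remaining equations are $\partial_1\phi_1=-\partial_2\phi_1=|\sin\phi_1|$, whose solution is (\ref{wall}). \hfill$\square$

\medskip
Call ${\bf u}$ {\it relaxed} if it minimizes $F$ among the fields ${\bf u}+{\bf v}$ with ${\bf v}$ single-valued. Adding ${\bf v}$ changes no winding number. Integration by parts gives $\int|\nabla{\bf v}|^2\le2\int|\varepsilon({\bf v})|^2$, and $S$ has no parallel vector field, so the minimum exists. Any configuration can thus be relaxed without changing $Q$ or raising $F$.

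\medskip\noindent{\bf Lemma 2.} {\it (a) A sequence of relaxed configurations with $X\to0$ on a flat disc has a subsequence that converges locally uniformly, modulo $\Lambda$, to zero or to a wall.}

{\it (b) There are $r>0$ and $C$ such that, on a cone of radius $r$ about a pentagon, every configuration satisfies}
\begin{equation}
\int\sum_k\sin^2\phi_k\le C\int\sum_kf_k^2 .\label{cone}
\end{equation}

\noindent{\it Proof.} (a) The strains are bounded in $L^2$. By Korn's inequality, $\phi_k=\Omega t_k+\psi_k$, with $\Omega$ a constant and $\psi_k$ bounded in $H^1$ after a lattice shift. Pass to a subsequence with $\psi_k\to\bar\psi_k$ in $L^2$.

Suppose that $|\Omega|\to\infty$. Integrate $\partial_1\psi_1=|\sin\phi_1|+f_1$ against $\chi e^{-2i\Omega t_1}$, where $\chi$ is a test function. The left side tends to zero, by integration by parts and the Riemann--Lebesgue lemma. By the Fourier series of $|\sin|$, the right side tends to $-(2/3\pi)\int\chi e^{2i\bar\psi_1}$. This cannot vanish for all $\chi$.

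Hence $\Omega$ is bounded, and the phases are bounded in $H^1$. A relaxed field solves the Lam\'e equations with a bounded force, so interior elliptic estimates give locally uniform convergence of a subsequence. The limit has $f_k=0$, and Lemma 1 applies.

(b) Otherwise there is a sequence with $r\to0$ for which $\int\sum_k\sin^2\phi_k=r^2\sigma^2>0$ and $\int\sum_kf_k^2=o(r^2\sigma^2)$. Take the single-valued branch and rescale the cone to unit radius. The only infinitesimal rigid motions of the cone are rotations about its apex. Korn's inequality thus gives $\phi_k=\Omega t_k+r\sigma\psi_k$, with $\psi_k$ bounded in $H^1$. In $L^2$,
\[
\partial_k\psi_k=\frac{|\sin\phi_k|}{\sigma}+o(1)=\frac{|\sin\Omega t_k|}{\sigma}+o(1),
\]
and $\sigma$ is comparable to $\min(|\Omega|,1)$.

The test used in (a) excludes $|\Omega|\to\infty$. A weak limit therefore satisfies $\partial_k\psi_k=h(t_k)$, where $h(t)$ is a positive multiple of $|t|$, or of $|\sin\bar\Omega t|$ with $\bar\Omega\ne0$. Applying $\partial_1\partial_2\partial_3$ to $\sum_k\psi_k=0$ gives $\sum_kh''(t_k)=0$. But $h''(t_1)$ contains a delta function on the line $t_1=0$, which the other two terms cannot cancel. \hfill$\square$

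\medskip
By Lemma 2(a), a disc in which a relaxed layer differs by a fixed amount from the registered state and from every single wall contributes at least a fixed positive amount to $X$. Equation (\ref{id}) also holds on a planar substrate with periodic boundary conditions. The crossing energy of Ref.~\onlinecite{Bak} is thus strictly positive in this model.

\section{Results}
\label{results}

We begin with the statement that holds for every size and every isomer.

\medskip\noindent{\bf Theorem 1.} {\it On any fullerene, a configuration with $Q\ne0$ satisfies}
\begin{equation}
F\ge p_c|Q|\left[1+\frac12\exp\Big(-\frac{\sqrt3\,l\,b}{2\xi|Q|}\Big)\right].\label{T1}
\end{equation}
{\it Hence $p_+>p_c$, and the commensurate layer is the unique ground state for $|\mu-\mu_S|\le p_c$. It has the lowest energy per molecule whenever}
\begin{equation}
\Big|g+\frac P{\theta_C}\Big|\le\frac4\pi\sqrt{gK}.\label{crit}
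\end{equation}

\noindent{\it Proof.} By symmetry take $Q>0$. A chain of length $L$ with $\nu\ge1$ splits into $\nu$ intervals to which (\ref{rep}) applies. By convexity, $\oint f^2\ge2\nu e^{-L/\nu}$.

Average over these chains with weight $\nu\,dt$ and use Jensen's inequality. Their total weight is at least $W$, and $\int L\,dt\le3|S|$. Therefore
\begin{equation}
X\ge2We^{-3|S|/W}.\label{XW}
\end{equation}
Together with (\ref{QW}) and (\ref{id}), this is (\ref{T1}). For $Q=0$ we have $F>0$ unless ${\bf u}=0$.

Finally, Eq.~(\ref{E}) gives $E-N(e_S-g)=F+(g+P/\theta_C)Q$. This is nonnegative for all configurations exactly when $|g+P/\theta_C|\le p_+$. \hfill$\square$

\medskip
Say that a family of cages has {\it bounded shape} if each surface can be cut into twenty flat triangles, with vertices at the cone points and with all angles above a fixed positive bound. All icosahedral fullerenes, including the chiral ones, form such a family.

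\medskip\noindent{\bf Theorem 2.} {\it (a) On any fullerene with $d\ge\xi$,}
\begin{equation}
\Delta N\ge c\,\frac{p_c}{K+g/2}\,\frac db .\label{T2}
\end{equation}
{\it (b) In a family of bounded shape, with $K$ and $g$ fixed and $l\to\infty$, one has $p_+\to p_c$. Moreover $\Delta N/\sqrt l$ stays bounded away from zero, while $\Delta N/l\to0$.}

\smallskip\noindent{\it Proof.} (a) The configuration ${\bf u}={\bf x}$ has $Q=l$ and $F=l(K+g/2)$, so $p_+\le K+g/2$. It therefore suffices to show that $Q=0$ whenever the integral in (\ref{SG}) is below $\beta d$, for a small absolute constant $\beta$.

Put $R=d/8$. Take a flat disc of radius $2R$ whose center is at least $d/3$ from all cone points, and use the center as origin. Call a chord along ${\bf n}_k$, with $|t_k|\le R$, {\it good} if $|\sin\phi_k|<1/2$ all along it.

On any other chord, $|\sin\phi_k|$ either stays above $1/4$ or passes between $1/4$ and $1/2$. In both cases $\int[(\partial_k\phi_k)^2+\sin^2\phi_k]\,ds\ge c$. So all but a fraction $O(\beta)$ of the chords are good. On a good chord $|\phi_k-\pi j_k(t_k)|<\pi/6$ for some integer $j_k$, and $j_1+j_2+j_3=0$ wherever three good chords meet.

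We now use a majority argument familiar from linearity testing.\cite{BLR} For $|x|,|y|,|z|\le R/4$, the points $(t_1,t_2)=(x+z,y)$ and $(x,y+z)$ have the same $t_3$. For each $z$, therefore,
\[
j_1(x+z)-j_1(x)=j_2(y+z)-j_2(y)
\]
except for a fraction $O(\beta)$ of the pairs $(x,y)$. The left side thus equals a single integer $J(z)$ for all but a fraction $O(\beta)$ of the values of $x$.

For small $\beta$ this implies $J(z+z')=J(z)+J(z')$ when $|z|,|z'|\le R/8$. Then $J(z)=nJ(z/n)$ for every positive integer $n$, so $J=0$ in this range. Averaging over $z$ shows that $j_1$ is constant on all but a fraction $O(\beta)$ of $|t_1|\le R/16$. The same holds for $j_2$ and $j_3$.

Consequently, exactly one branch of ${\bf u}$ has all $|\phi_k|<\pi/6$ on nine tenths of the central disc of radius $R/16$. Nearby centers select the same branch. This defines a single-valued field outside the discs of radius $d/3$ about the cone points. Being single-valued on their rims, it continues single-valuedly inside them. Every chain then has $\nu=0$, and $Q=0$.

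(b) We describe the surface by the side vectors of its twenty triangles, following Thurston.\cite{Thurston} Regarded as complex numbers, they lie in $\Lambda$ and solve a homogeneous linear system: the sides of each triangle sum to zero, and glued sides differ by a factor that is a sixth root of unity.

There are finitely many such systems. For each, the solutions with entries in $\Lambda$ form a full lattice in the space of solutions. Given $\tau>0$, there is thus a lattice solution within $Cb$ of $\tau$ times the actual side vectors. Let ${\bf U}$ be affine on each triangle, with values in $\Lambda$ at the vertices and with these increments along the sides. It is a configuration, and $\nabla{\bf U}=\tau\,{\rm Id}+O(l^{-1/2})$.

In the plane, form the honeycomb of walls with period $b/\tau$. Cut off each wall at $|s|=D$, and join the walls by a fixed symmetric Lipschitz interpolation at the junctions. Write this field as $\Theta(\tau{\bf x})$. The map $\Theta$ commutes with the translations and rotations of $\Lambda$, so ${\bf u}=\Theta({\bf U})$ is a configuration on $S$.

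As $l\to\infty$, the values of ${\bf U}$ become uniformly distributed modulo $\Lambda$. Hence $F/Q$ tends to its value for the planar honeycomb, which is at most $p_c(1+Ce^{-2D}+C'\tau)$ with $C'$ independent of $\tau$. Letting $\tau\to0$ and then $D\to\infty$ gives $p_+\to p_c$.

Equation (\ref{T1}) now forces $\Delta N/l\to0$. The lower bound follows from (a), since $d$ is of order $b\sqrt l$ in such a family. \hfill$\square$

\medskip
The constant in (\ref{crit}) therefore cannot be improved. The transition is discontinuous on each large cage, although the jump in coverage tends to zero with increasing size.

For the two series with full icosahedral symmetry the jump can be found exactly. There $S$ is a regular icosahedron of edge $a$. Its chains fill congruent flat {\it belts} of circumference $L$ and width $w$, with cone points on both rims. Their midlines are among the simple closed geodesics classified in Ref.~\onlinecite{Fuchs}.

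On C$_{60m^2}$, $a=\sqrt3mb$ and the chains are parallel to the edges. There is one belt of ten faces around each of the six five-fold axes, with $L=5a$ and $w=\sqrt3a/2$.

On C$_{20m^2}$, $a=mb$ and the chains are perpendicular to the edges. There is one belt of twelve half-faces around each of the ten three-fold axes, with $L=3\sqrt3a$ and $w=a/2$. In both series the belts have total area $3|S|$, so they contain all the chains.

\medskip\noindent{\bf Theorem 3.} {\it If $a/\xi$ exceeds an absolute constant, then}
\begin{equation}
\Delta N=\begin{cases}10m&\text{on C}_{60m^2},\\ 6m&\text{on C}_{20m^2},\end{cases}\label{T3}
\end{equation}
{\it and $0<p_+/p_c-1\le C\exp[-2w/(\sqrt3\xi)]$.}

\smallskip\noindent{\it Proof.} Put $D=w/\sqrt3$. A wall along the midline of one belt, cut off at the rims, has $Q=Lb/A$, which is the value in (\ref{T3}). It also has $X/W\le Ce^{-2D}$. Together with Theorem 1, this gives the bounds on $p_+$.

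Minimizing $F/Q$ is the same as minimizing $X/W$. So there is a relaxed configuration with $Q=\Delta N$ and $X/W\le Ce^{-2D}$. Equation (\ref{XW}) then gives $W\le Ca$, and
\begin{equation}
X\le Cae^{-2D}.\label{small}
\end{equation}
We show that, as $a\to\infty$, this configuration has the same winding numbers as the single wall.

{\it Walls can be followed.} Call a point where some $\phi_k=\pi/2$ modulo $\pi$ a {\it kink}. We ignore kinks within unit distance of a cone point. By Lemma 2(b) the sines tend to zero in $L^2$ near each cone point. A wall is nowhere equal to a lattice vector, so Lemma 2(a), applied to overlapping discs, extends this to uniform convergence on any fixed annulus. The distance from kinks to cone points therefore tends to infinity.

By Lemma 2(a), on a disc of radius 3 about any kink the field is within $o(1)$ of a wall through that kink. One unit further along this wall, up to $o(1)$, there is another kink whose wall has the same direction. Each kink thus lies on a doubly infinite sequence of kinks, which we call a {\it track}. Over $n$ steps a track deviates by $o(1)\,n$ from a straight line.

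{\it Tracks avoid the pentagons.} Let $y$ be the infimum of the distance from a track to the cone points, and suppose $y<w/2$. Near a point of almost closest approach, the track follows a line at distance $y[1+o(1)]$ from the cone point. Let its direction be ${\bf n}_3$.

Take a fixed small square inside the cone of Lemma 2(b). The chains that run from this square toward the track along $\pm{\bf n}_1$ cross it after a length $\lambda=(2y/\sqrt3)[1+o(1)]$. They meet no other cone point, since $2y/\sqrt3<a/2$. At the crossing $|\sin\phi_1|=1$, so (\ref{gron}) gives $e^{-\lambda}\le|\sin\phi_1|+\|f\|$ throughout the square.

Square this inequality and integrate. By (\ref{cone}) and (\ref{small}), $e^{-2\lambda}\le Cae^{-2D}$. Hence $y\ge w/2-o(a)$.

{\it Only one belt is occupied.} Over a length $2L$, a track stays within $o(a)$ of a chain. That chain passes cone points on both rims of its belt, so it lies within $o(a)$ of the midline.

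Inversion through the center of the icosahedron preserves each midline and exchanges its two sides. Any two midlines therefore cross. Tracks along two different midlines would also cross, contradicting Lemma 2(a). Thus all tracks follow one midline $M$. There is at least one track, because $Q>0$.

{\it It holds one wall.} In each belt choose a chain within $w/4$ of the midline, with $\oint f^2\le2X/w$. Its phase can equal $\pi/2$ modulo $\pi$ only on a track transverse to it. In the belt of $M$ this never happens, and $\nu=0$.

In the other belts it happens at every crossing of $M$, within an interval of length $o(a)$, and nowhere else. By (\ref{rep}) and (\ref{small}), two different odd multiples of $\pi/2$ cannot be reached within that interval. Since $\phi'=|\sin\phi|+f$ with $\|f\|\to0$, the one that is reached is approached from below and left from above.

So $\nu$ is the number of crossings of $M$, exactly as for the single wall. Equation (\ref{QW}) gives $\Delta N=Lb/A$. \hfill$\square$

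\medskip
Two extensions follow directly. First, $F$ increases with both elastic moduli. Without the Cauchy relation, Theorem 1 therefore holds with $K$ replaced by $\min(K,2K_s)$ in $p_c$, $\xi$ and (\ref{crit}), and so does Theorem 2(a). The energy of a wall depends only on $K+K_s$, so for large cages of bounded shape
\[
\sqrt{\min(K,2K_s)}\le\frac{\pi p_+}{4\sqrt g}\le\sqrt{\tfrac23(K+K_s)}+o(1).
\]

Second, suppose that a $\sqrt3\times\sqrt3$ sublattice of sites, the structure familiar from graphite, fits the cage and contains all the pentagons. Then ${\bf u}$ is defined modulo that sublattice, and $A$ becomes $3A$ in $F$ and $Q$. These configurations are a subset of ours, and ${\bf U}$ can be built from the sublattice. The bound $p_+>p_c$ and Theorem 2 thus hold for that layer too.

\begin{table}
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
C$_l$&$N_C$&$\theta_C$&$K$&$|g+P/\theta_C|$&$p_c$\\
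\hline
C$_{80}$&42&0.063&130&6&64\\
C$_{180}$&92&0.084&930&126&173\\
C$_{240}$&122&0.091&1440&216&216\\
C$_{320}$&162&0.099&2090&337&260\\
\hline
\end{tabular}
\caption{Estimates of the two sides of the criterion (\ref{crit}) for \pH2, assuming $g=20$ K. Energies are in K and coverages in \AA$^{-2}$. The last two rows extrapolate the equation of state.}
\label{tab}
\end{table}

We close with estimates for \pH2, which are illustrative and not part of the theorems. The two-dimensional solid has energy per molecule $e_0+(121\,{\rm K})x^2+(152\,{\rm K})x^3$, where $x=\theta/\theta_0-1$ and $\theta_0=0.0673$ \AA$^{-2}$.\cite{Cazorla} This determines $P$ and $K=dP/d\theta$. We place the layer 3.2 \AA\ above a sphere of radius $0.459\sqrt l$ \AA, and assume $g=20$ K, guided by the gain in binding of about 10\% found in Ref.~\onlinecite{TB}.

Table \ref{tab} shows the outcome. The criterion is met easily on C$_{80}$, in agreement with QMC. It suggests that the equilibrium layer keeps one molecule per face up to roughly C$_{240}$.

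With these parameters $\xi$ is close to $b$ near the equilibrium density, so the cages simulated in Ref.~\onlinecite{TB} are not in the regime $a\gg\xi$. Taken at face value, Eq.~(\ref{T3}) gives jumps of 6 on C$_{20}$ and 10 on C$_{60}$, against 10 and 8 from QMC. It gives 12 on C$_{80}$, where QMC found no transition. On any cage, the transition can be observed only if $\mu_S+p_+$ lies below the chemical potential of the bulk solid.

\section{Conclusions}
\label{concl}

Within the elastic theory of adsorbed solids, we have extended the commensurate plateau and the discontinuous transition found by QMC on small fullerenes to cages of arbitrary size. On every cage the plateau has half-width greater than $(4/\pi)\sqrt{gK}$, and this value is approached on large cages of bounded shape.

The discontinuity has a topological origin. A layer without dislocations can change its particle number only through walls whose length is at least of the order of the distance between pentagons. The jump therefore grows with the cage, while becoming a vanishing fraction of the layer. On large cages with full icosahedral symmetry it equals the content of one equatorial wall.

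The model still has to be tested against microscopic calculations, which would include interstitials, anharmonicity and the inequivalence of the sites. A direct test would be a simulation of a large icosahedral cage, in which the first molecules added beyond commensuration should form a single ring around the equator.

\end{document}
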